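\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\dsym}{d^{\mathrm{s}}}

\title[An elementary proof for the tensorial X-ray transform]{An elementary proof of injectivity for the tensorial X-ray transform on asymptotically conic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jia and Vasy proved that, near infinity on an asymptotically conic manifold of dimension at least three, a rapidly decaying one form or 2-tensor in a weighted solenoidal gauge is determined by its geodesic X-ray transform. We give a short, self-contained proof which uses no pseudodifferential operators. It consists of a local estimate for the transport equation, derived from one Gaussian integral, and an iteration. The proof applies to tensors of every rank, and it removes both the hypothesis on conjugate points and the largeness condition on the weight parameter.
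\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n$. By an $m$-tensor we mean a symmetric covariant one, regarded as a function on $TM$ which is a homogeneous polynomial of degree $m$ on each fiber. Its geodesic X-ray transform is
\[
If(\gamma)=\int f(\gamma(t),\dot\gamma(t))\,dt .
\]
Under this identification the symmetrized covariant derivative $\dsym$ is the geodesic vector field $X$ on $TM$. Hence $I$ annihilates $\dsym v$ whenever $v$ vanishes at the ends of the geodesics, and one asks whether these tensors make up the whole kernel. For $m=2$ this is the linearized boundary rigidity problem.

We study the question near infinity for the metrics of Melrose \cite{Mel}. Let $M$ be the interior of a compact manifold $\overline M$ with boundary $Y$, and let $x$ be a boundary defining function. The metric $g$ is \emph{asymptotically conic} if, on a collar neighborhood of $Y$,
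\[
g=x^{-4}dx^2+x^{-2}\tilde g,
\]
where $\tilde g$ is smooth on $\overline M$ and restricts to a Riemannian metric $g_0$ on the link $Y$. Put $r=1/x$ and $s=\log r$. We work on a part $\Omega=\{0<x<x_0\}$ of the collar such that
\begin{equation}\label{convex}
\nabla^2(r^2)\ge g\quad\text{on }\Omega .
\end{equation}
This holds for all small $x_0$; see Section~\ref{sec:charts}.

Guillarmou, Lassas and Tzou \cite{GLT} proved injectivity results on such manifolds when there are no conjugate points. A different line of work starts from the local theorem of Uhlmann and Vasy \cite{UV} in dimension $n\ge3$. They introduced an artificial boundary and an exponential weight, and inverted a modified normal operator in the scattering calculus; see \cite{HJS} for a recent exposition. The method was extended to tensors in \cite{SUV,dHUZ} and given a semiclassical form in \cite{V}. Vasy and Zachos \cite{VZ}, building on \cite{Z}, carried it over to functions on asymptotically conic spaces by constructing the semiclassical foliation 1-cusp algebra. Jia and Vasy \cite{JV} then used that algebra to treat one forms and 2-tensors.

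To state their theorem we describe their gauge. Fix $\F>0$ and $p>0$; the main case is $p=1$. Let $\Phi$ be smooth on $(0,x_0)$ with $\Phi'>0$, equal to $-1/(2px^{2p})$ near $0$ and to $1/(x_0-x)$ near $x_0$. For $0<h\le1$ set
\[
\phi=-\frac{\F\,\Phi(x)}{h},\qquad
\ep=\Big(\frac{d\phi}{ds}\Big)^{-1/2}=\Big(\frac{h}{\F x\Phi'(x)}\Big)^{1/2}.
\]
Let $G$ be an auxiliary, $h$-dependent metric on $\Omega$ with the following property, in which $y$ denotes coordinates from a fixed finite atlas of $Y$.
\begin{itemize}
\item[(G)] The matrix of $G$ in the coframe $\ep^{-2}ds,\ \ep^{-1}dy_1,\dots,\ep^{-1}dy_{n-1}$, its inverse, and each of its derivatives in $(s,y)$ are bounded, uniformly in $h$.
\end{itemize}
The metric $g_{\mathrm{sc},\mathrm{1c},h}$ of \cite{JV} has this property. For $p=1$ it is given near $x=0$ and near $x=x_0$, respectively, by
\begin{align*}
\frac{dx^2}{h^2x^6}+\frac{g_1}{hx^2}&=\frac{ds^2}{\F^2\ep^4}+\frac{g_1}{\F\ep^2},\\
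\frac{dx^2}{h^2(x_0-x)^4}+\frac{g_2}{h(x_0-x)^2}&=\frac{ds^2}{\F^2\ep^4}+\frac{g_2}{\F x\ep^2},
\end{align*}
where $g_1,g_2$ are smooth families of metrics on $Y$. In between it is a smooth positive definite form in $dx/h$ and $dy/h^{1/2}$. For other $p$ one replaces $x$ by $x^p$ near $x=0$. Now put
\[
P=e^{\phi}Xe^{-\phi},
\]
and let $P^*$ be the formal adjoint, with respect to $G$, of $P$ as a map from $(m-1)$-tensors to $m$-tensors. For $m=0$ put $P^*=0$. In \cite{JV} these operators are called $d^s_{h,\F}$ and $\delta^s_{h,\F}$. The gauge condition is
\begin{equation}\label{gauge}
P^*(e^{\phi}f)=0\quad\text{in }\Omega,
\end{equation}
in the sense of distributions.

\begin{thm}[Jia and Vasy, {\cite[Theorem 1.3]{JV}}]\label{thm:JV}
Let $n\ge3$ and $p=1$, and suppose that $(Y,g_0)$ has no conjugate points within distance $\pi/2$. Let $m=1$ and $\F>0$, or let $m=2$ and $\F$ be large. If $x_0$ and $h$ are small, then an $m$-tensor in $e^{-\F/(2hx^2)}L^2$ satisfying \eqref{gauge} is determined on $\Omega$ by its integrals over the geodesics which stay in $\{x\le x_0\}$.
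\end{thm}

We give an elementary proof of the following stronger statement. Put $\varrho=x(x_0-x)$. From now on $If=0$ means that $If(\gamma)=0$ for almost every complete geodesic $\gamma$ contained in $\Omega$.

\begin{thm}\label{thm:main}
Let $n\ge3$, $m\ge0$, $\F>0$ and $p>0$. Let $g$ be asymptotically conic, and assume \eqref{convex} and \textup{(G)}. There is $h_0>0$ such that the following holds for $0<h<h_0$. If $f$ is an $m$-tensor with $\varrho^Ne^{\phi}f\in L^2(\Omega,g)$ for some $N\ge0$, and $f$ satisfies \eqref{gauge} and $If=0$, then $f=0$.
\end{thm}

\begin{rmk}
For $p=1$ the weight $e^\phi$ equals $e^{\F/(2hx^2)}$ near $x=0$ and is bounded elsewhere. As $N$ is arbitrary, Theorem~\ref{thm:main} contains Theorem~\ref{thm:JV}, whether $L^2$ there refers to $g$, to $G$, or to a smooth metric on $\overline M$. It also contains the variant for general $p$ in \cite[Remark 1.4]{JV}, and, for $m=0$, the injectivity theorem of \cite{VZ}.
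\end{rmk}

The same estimate shows that the gauge can be imposed; compare \cite[Theorem 1.5]{JV}.

\begin{thm}\label{thm:gauge}
In the setting of Theorem~\ref{thm:main}, let $m\ge1$ and let $h$ be small. For each $m$-tensor $f\in e^{-\phi}L^2(\Omega,G)$ there is an $(m-1)$-tensor $v$ such that $v,\dsym v\in e^{-\phi}L^2(\Omega,G)$, $I\dsym v=0$, and $f-\dsym v$ satisfies \eqref{gauge}. If $If=0$, then $f=\dsym v$.
\end{thm}

The proof in \cite{JV} places a modified normal operator in a combined scattering and 1-cusp calculus. It then checks ellipticity separately for each rank, at finite points and at fiber infinity, and takes a parametrix. Two observations replace these steps.

First, $If=0$ gives a solution of $Xu=f$ over all of $\Omega$, and this equation can be localized by ordinary cutoffs. It is therefore enough to work in boxes of size comparable to $\ep^2$ in $s$ and $\ep$ in $y$, where geodesics are nearly parabolas. The remainder of each geodesic enters only through the $L^2$ norm of $u$, which is why conjugate points play no role.

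Second, for exact parabolas a change of basis on polynomials turns the Fourier transform of $P$ into multiplication by a linear form. It turns the X-ray transform into restriction to the kernel of that form, times a Gaussian. Polynomial division then handles all ranks and all frequencies at once.

Several ingredients are borrowed. The weight and the use of nearly tangential geodesics come from \cite{UV}, the weighted gauge from \cite{SUV,JV}, and the parabolic scaling from \cite{UV,V,VZ}. Gaussian integrals also underlie the symbol computations of those papers. Passing to the transport equation is standard in the energy approach to these problems; see \cite{PSU}. Our change of basis is the classical one relating Hermite polynomials to monomials. The gain of half a derivative in Lemmas~\ref{lem:upper} and~\ref{lem:pert} is a dual form of velocity averaging \cite{GLPS}, and Eptaminitakis and Graham \cite{EG} used Schur type bounds to perturb the connection in the argument of \cite{UV}. No result of these works is used in the proofs. Our argument does not give the pseudodifferential description of the normal operator and its inverse that \cite{JV,VZ} obtain along the way.

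Section~\ref{sec:model} treats the parabolic model, and Section~\ref{sec:local} deduces a local estimate for nearby geometries. In Section~\ref{sec:geom} we rescale the conic end and prove Theorem~\ref{thm:main}. Section~\ref{sec:gauge} contains the proof of Theorem~\ref{thm:gauge}.

\section{The model problem}\label{sec:model}

\subsection{The weighted transport operator}
A \emph{structure} on an open subset of $\R^n$ is a triple $(\nabla,\phi,G)$ consisting of a torsion free connection, a real function and a Riemannian metric, all smooth. It determines $X$, $P$ and $P^*$ as above. Let $(z(t),\theta(t))$ be the integral curve of $X$ through $(z,\theta)\in\R^n\times\R^n$. For an interval $J$ put
\[
U_tu(z,\theta)=e^{\phi(z)-\phi(z(t))}u(z(t),\theta(t)),\qquad A_Ju=\int_JU_tu\,dt .
\]
Since $\partial_tU_t=U_tP$, we have
\begin{equation}\label{ftc}
U_{t'}u-U_tu=A_{[t,t']}Pu
\end{equation}
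wherever the flow is defined. By straightening $X$ one sees that this holds almost everywhere if $u$ and $Pu$ are merely in $L^2_{\mathrm{loc}}(\{\theta\neq0\})$.

Write $z=(z_0,z')$ and $\theta=(\lambda,\omega)$ in $\R\times\R^{n-1}$, and fix $\Lambda\ge1$. A \emph{model structure} has geodesic equations $\ddot z_0=|\dot z'|^2$, $\ddot z'=0$, weight $\phi=z_0$, and a constant metric with $\Lambda^{-1}|\theta|\le|\theta|_G\le\Lambda|\theta|$. We mark its operators with a circle. Thus
\[
P_\circ=\lambda(\partial_{z_0}-1)+\omega\cdot\partial_{z'}+|\omega|^2\partial_\lambda ,
\]
and the flow, which preserves Lebesgue measure, is
\[
z(t)=z+\big(\lambda t+\tfrac12|\omega|^2t^2,\ t\omega\big),\qquad \theta(t)=(\lambda+|\omega|^2t,\ \omega).
\]

In this section and the next, $c$ and $C$ denote positive constants which depend only on $n$, $m$ and $\Lambda$. Homogeneous means positively homogeneous in $\theta$. Let $K=\{1\le|\theta|\le4\}$. For a homogeneous function $u$, we write $\|u\|$ for its norm in $L^2(\R^n\times K)$ and $\|u\|_B$ for its norm in $L^2(B\times K)$. The norm $\|\cdot\|_{L^2}$ is taken over all of $\R^{2n}$. Sobolev norms of tensors are those of their coefficients, and $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$.

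Fix $a_+\in C_c^\infty(\R^n_\theta;[0,1])$ which equals $1$ on $K\cap\{\lambda\ge-|\omega|\}$ and whose support misses the half line $\{\omega=0,\ \lambda\le0\}$. Put $a_-(\theta)=a_+(-\theta)$ and $a_0=a_+a_-$. Then $a_++a_-\ge1$ on $K$, and $a_0=1$ on $\{|\lambda|\le1,\ 1\le|\omega|\le3\}$. On the support of $a_\pm$ either $\pm\lambda\ge c$ or $|\omega|\ge c$. So on this support the model flow satisfies, for $\pm t\ge0$,
\begin{equation}\label{escape}
\phi(z(t))-\phi(z)\ge c|t|-C,\qquad c\le|\theta(t)|\le C(1+|t|).
\end{equation}

\subsection{The upper bounds}

\begin{lemma}\label{lem:upper}
Let $T\ge0$ and let $J\subset[T,\infty)$ be an interval. If $u$ is homogeneous of degree $m-1$ or $m$, and $f$ is an $m$-tensor with coefficients in $L^2$, then
\begin{align}
\|a_\pm U^\circ_{\pm T}u\|_{L^2}&\le Ce^{-cT}\|u\|,\label{decay}\\
\|a_\pm A^\circ_{\pm J}f\|_{L^2}&\le Ce^{-cT}\|f\|_{H^{-1/2}}.\label{gain}
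\end{align}
\end{lemma}

\begin{proof}
By symmetry we take the sign $+$. Changing variables by the flow, and using \eqref{escape} and homogeneity, we bound the left side of \eqref{decay} by $C(1+T)^Ce^{-cT}\|u\|$. Decreasing $c$ gives \eqref{decay}.

For \eqref{gain} take the Fourier transform in $z$:
\begin{equation}\label{hatU}
\widehat{U_t^\circ f}(\zeta,\theta)=e^{-(\lambda t+|\omega|^2t^2/2)}\,e^{i\zeta\cdot(z(t)-z)}\,\hat f(\zeta,\theta(t)).
\end{equation}
Let $t,t'\ge0$. We have $z(t')-z(t)=(t'-t)\vartheta$ with $\vartheta=\theta(\frac{t+t'}2)$. The map $\theta\mapsto\vartheta$ has Jacobian $1$, and its inverse is polynomial in $(t,t',\vartheta)$. Hence
\[
\int a_+^2\,\widehat{U_{t'}^\circ f}\;\overline{\widehat{U_t^\circ f}}\,d\theta=\int e^{i(t'-t)\zeta\cdot\vartheta}\,b(\vartheta)\,d\vartheta ,
\]
where, by \eqref{escape}, $b\in C_c^\infty$ and its derivatives up to order two have $L^1$ norm at most $Ce^{-c(t+t')}|\hat f(\zeta)|^2$. Integration by parts bounds the integral by
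\[
Ce^{-c(t+t')}\la(t'-t)\zeta\ra^{-2}|\hat f(\zeta)|^2 .
\]
The integral of this over $t,t'\ge T$ is at most $Ce^{-2cT}\la\zeta\ra^{-1}|\hat f(\zeta)|^2$. Plancherel's theorem gives \eqref{gain}.
\end{proof}

\subsection{The lower bound}
The operator $A^\circ_\R$ is the weighted X-ray transform of the model. The next proposition is the only place where we use $n\ge3$.

\begin{prop}\label{prop:model}
Every $m$-tensor $f$ with coefficients in $L^2(\R^n)$ satisfies
\[
\|f\|_{H^{-1/2}}\le C\big(\|a_0A^\circ_\R f\|_{L^2}+\|P_\circ^*f\|_{H^{-3/2}}\big).
\]
\end{prop}

\begin{proof}
Fix a frequency $\zeta=(\xi,\eta)\in\R\times\R^{n-1}$, and put
\[
\sigma=1-i\xi,\qquad \ell(\theta)=-\sigma\lambda+i\eta\cdot\omega,\qquad
E=\exp\Big(\frac{|\omega|^2}{2\sigma}\partial_\lambda^2\Big).
\]
The linear form $\ell$ on $\Cx^n$ has norm $\la\zeta\ra$, and $P_\circ$ becomes $\hat P=\ell+|\omega|^2\partial_\lambda$. The operator $E$ acts, as a finite sum, on homogeneous polynomials of a given degree. Since $|\sigma|\ge1$, both $E$ and $E^{-1}$ are bounded there uniformly in $\zeta$. From $E\lambda=(\lambda+\sigma^{-1}|\omega|^2\partial_\lambda)E$ we get
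\begin{equation}\label{intertwine}
E\hat P=\ell E .
\end{equation}

Let $Q=E\hat f(\zeta,\cdot)$, and let $\omega\neq0$. We integrate \eqref{hatU} in $t$, completing the square by the shift $t\mapsto t+\ell/(\sigma|\omega|^2)$:
\begin{align*}
\widehat{A^\circ_\R f}(\zeta,\theta)&=\int_\R e^{t\ell-\sigma|\omega|^2t^2/2}\,\hat f(\zeta,\lambda+|\omega|^2t,\omega)\,dt\\
&=\Big(\frac{2\pi}{\sigma|\omega|^2}\Big)^{1/2}e^{\ell^2/(2\sigma|\omega|^2)}\,Q\Big(\frac{i\eta\cdot\omega}{\sigma},\,\omega\Big).
\end{align*}
Here $\operatorname{Re}(\ell^2/\sigma)=\lambda^2-(\eta\cdot\omega)^2/|\sigma|^2$. So the factor in front of $Q$ has modulus at least $c|\sigma|^{-1/2}$ when $1\le|\omega|\le3$ and $|\eta\cdot\omega|\le|\sigma|$.

Choose orthonormal coordinates on $\R^{n-1}$ in which $\eta=(|\eta|,0,\dots,0)$. Put $\kappa=\la\zeta\ra/|\sigma|\ge1$ and write $\omega=(\mu/\kappa,\omega'')$. The two conditions on $\omega$ hold on
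\[
\Sigma=\{(\mu,\omega'')\in\R\times\R^{n-2}:\ |\mu|\le1,\ 1\le|\omega''|\le2\},
\]
and the argument of $Q$ is
\[
V(\mu,\omega'')=\Big(\frac{i|\eta|\mu}{\kappa\sigma},\ \frac\mu\kappa,\ \omega''\Big).
\]
Since $|\eta|^2+|\sigma|^2=\la\zeta\ra^2$, the map $V$ is an isometry of $\Cx^{n-1}$ onto $\ker\ell$. As $n\ge3$, the fixed set $\Sigma$ has interior points, so the $L^2(\Sigma)$ norm is a norm on polynomials of degree $m$. Integrating over $|\lambda|\le1$ and $(\mu,\omega'')\in\Sigma$, we find
\begin{equation}\label{restrict}
\int\big|a_0\widehat{A^\circ_\R f}\big|^2\,d\theta\ \ge\ \frac{c}{|\sigma|\kappa}\int_\Sigma|Q(V(\mu,\omega''))|^2\,d\mu\,d\omega''\ \ge\ \frac{c}{\la\zeta\ra}\,|Q\circ V|^2 ,
\end{equation}
where $|Q\circ V|$ is the norm of the coefficient vector.

Next divide $Q$ by $\ell$. Take unitary coordinates on $\Cx^n$ of which the first is $\ell/\la\zeta\ra$, and let $Q_2$ collect the monomials of $Q$ not containing this coordinate. Then
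\[
Q=\la\zeta\ra^{-1}\ell\,Q_1+Q_2,\qquad |Q_1|\le C|\hat f|,\qquad |Q_2|\le C|Q\circ V| .
\]
By \eqref{intertwine} this says that $\hat f=\la\zeta\ra^{-1}\hat PE^{-1}Q_1+E^{-1}Q_2$. Pair with $\hat f$ in the Hermitian inner product given by $G$, and cancel a factor $|\hat f|$, to get
\[
|\hat f|\le C\la\zeta\ra^{-1}|\hat P^*\hat f|+C|Q\circ V| .
\]
Now square, multiply by $\la\zeta\ra^{-1}$, use \eqref{restrict}, and integrate in $\zeta$.
\end{proof}

\section{The local estimate}\label{sec:local}

\subsection{Perturbations of the model}
Let $B_R=\{|z|<R\}$. Fix $R,T\ge1$, and consider structures on $\R^n$ which agree with a model structure outside $B_{2R}$. We write $o(1)$ for quantities which, for fixed $R$ and $T$, tend to zero as the difference from the model tends to zero in $C^\infty$.

For $|t|\le T$ and bounded $\theta$, the flow differs from the model flow by $o(1)$ in every $C^j$ norm. So for structures close enough to the model its Jacobian is at least $1/2$, and \eqref{escape} holds for $|t|\le T$ with constants independent of $R$ and $T$. The proof of \eqref{decay} then gives
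\begin{equation}\label{decay2}
\|a_\pm U_{\pm t}u\|_{L^2}\le Ce^{-ct}\|u\|,\qquad 0\le t\le T.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $a\in\{a_+,a_-,a_0\}$ and let $J\subset[-T,T]$ be an interval. For $m$-tensors $f$ with $L^2$ coefficients supported in $B_R$,
\[
\Big|\,\|aA_Jf\|_{L^2}^2-\|aA^\circ_Jf\|_{L^2}^2\Big|\le o(1)\,\|f\|_{H^{-1/2}}^2 .
\]
\end{lemma}

\begin{proof}
For $|t|\le T$ the functions $aU_tf$ and $aU_t^\circ f$ are supported in a fixed compact set. We may therefore multiply $a$ by a cutoff in $z$ and assume that $a\in C_c^\infty(\R^{2n})$. Now
\[
\|aA_Jf\|_{L^2}^2=\int_J\int_J\Big(\iint a^2\,U_{t'}f\;\overline{U_tf}\,dz\,d\theta\Big)dt\,dt' .
\]
Put $\tau=t'-t$, and in the inner integral use the variables
\[
w=z(t),\qquad \vartheta=\int_0^1\theta(t+\nu\tau)\,d\nu,\qquad\text{so that } z(t')=w+\tau\vartheta .
\]
For the model, $\vartheta=\theta(\frac{t+t'}2)$, and $(z,\theta)\mapsto(w,\vartheta)$ is a diffeomorphism of $\R^{2n}$. For nearby structures this map is thus a diffeomorphism on a fixed neighborhood of the support of $a$. The inner integral becomes a sum, over pairs $f_\alpha,f_{\alpha'}$ of coefficients of $f$, of terms
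\begin{multline*}
\iint b(w,\vartheta)\,f_\alpha(w+\tau\vartheta)\,\overline{f_{\alpha'}(w)}\,dw\,d\vartheta\\
=(2\pi)^{-2n}\iint\hat b(\zeta'-\zeta,-\tau\zeta)\,\hat f_\alpha(\zeta)\,\overline{\hat f_{\alpha'}(\zeta')}\,d\zeta\,d\zeta' .
\end{multline*}
Here $b$ is smooth, independent of $f$, and supported in a fixed compact set. It differs from its model counterpart $b^\circ$ by $o(1)$ in $C^{n+3}$, uniformly in $t,t'$. Therefore
\[
|(\hat b-\hat b^\circ)(\zeta'-\zeta,-\tau\zeta)|\le o(1)\,\la\zeta-\zeta'\ra^{-n-1}\la\tau\zeta\ra^{-2}.
\]
The integral of the right side over $t,t'\in J$ is at most
\[
o(1)\,\la\zeta-\zeta'\ra^{-n-1}\la\zeta\ra^{-1}\le o(1)\,\la\zeta-\zeta'\ra^{-n-1/2}\la\zeta\ra^{-1/2}\la\zeta'\ra^{-1/2}.
\]
Since $\la\cdot\ra^{-n-1/2}$ is integrable, Young's inequality finishes the proof.
\end{proof}

\subsection{Estimates for the transport equation}
It is essential that the constants in the next two statements do not depend on $R$, although the required closeness to the model does.

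\begin{prop}\label{prop:local}
Let $R\ge1$, and consider a structure which is sufficiently close in $C^\infty(\overline{B_{2R}})$ to a model structure. Let $f$ be an $m$-tensor, and let $u$ and $k$ be homogeneous of degrees $m-1$ and $m$. Suppose that all three have finite norm $\|\cdot\|$ and are supported over $B_R$, and that $Pu=f+k$. Then
\[
\|u\|\le C\big(\|k\|+\|P^*f\|_{H^{-3/2}}\big).
\]
\end{prop}

\begin{proof}
Using a cutoff equal to $1$ near $\overline{B_R}$, we may assume that the structure agrees with the model outside $B_{2R}$. Apply \eqref{ftc} on $[0,T]$ and multiply by $a_+$; apply it on $[-T,0]$ and multiply by $a_-$. We estimate $U_{\pm T}u$ and the terms containing $k$ by \eqref{decay2}, and the terms containing $f$ by Lemma~\ref{lem:pert} and \eqref{gain}. As $a_++a_-\ge1$ on $K$, this gives
\begin{equation}\label{ubyf}
\|u\|\le Ce^{-cT}\|u\|+C\|k\|+(C+o(1))\|f\|_{H^{-1/2}} .
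\end{equation}

Next apply \eqref{ftc} on $[-T,T]$ and multiply by $a_0$. Since $a_0\le a_\pm$, \eqref{decay2} gives
\[
\|a_0A_{[-T,T]}f\|_{L^2}\le Ce^{-cT}\|u\|+C\|k\| .
\]
By Lemma~\ref{lem:pert}, and by \eqref{gain} for the part $|t|\ge T$ of the integral,
\[
\|a_0A^\circ_\R f\|_{L^2}\le\|a_0A_{[-T,T]}f\|_{L^2}+(Ce^{-cT}+o(1))\|f\|_{H^{-1/2}} .
\]
Also, $P^*-P_\circ^*$ is a first order differential operator with small coefficients, so its norm from $H^{-1/2}$ to $H^{-3/2}$ is $o(1)$. Proposition~\ref{prop:model} now yields
\begin{equation}\label{fbyu}
\big(1-Ce^{-cT}-o(1)\big)\|f\|_{H^{-1/2}}\le C\big(e^{-cT}\|u\|+\|k\|+\|P^*f\|_{H^{-3/2}}\big).
\end{equation}
Fix $T$ large, depending only on $n,m,\Lambda$, and then take the structure so close to the model that the $o(1)$ terms are below $1/4$. Substituting \eqref{fbyu} into \eqref{ubyf} and absorbing $Ce^{-cT}\|u\|$ proves the claim.
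\end{proof}

Fix $\chi_1\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\chi_R(z)=\chi_1(z/R)$.

\begin{cor}\label{cor:growth}
Consider a structure as in Proposition~\ref{prop:local}. Let $f$ be an $m$-tensor and let $u$ be homogeneous of degree $m-1$, both square integrable on $B_R\times K$. If $Pu=f$ and $P^*f=0$ over $B_R$, then
\[
\|u\|_{B_{R/2}}\le CR^{-1}\|u\|_{B_R}.
\]
\end{cor}

\begin{proof}
We have $P(\chi_Ru)=\chi_Rf+k$, where $k=(X\chi_R)u$ satisfies $\|k\|\le CR^{-1}\|u\|_{B_R}$. By Proposition~\ref{prop:local} it suffices to prove the same bound for $\|P^*(\chi_Rf)\|_{H^{-1}}$.

Since $P^*f=0$, the coefficients of $P^*(\chi_Rf)$ are sums of terms $\psi f_\alpha$, where $\psi\in C_c^\infty(B_R)$ and $\|\psi\|_{C^1}\le C/R$. The monomials of degree $m$ are linearly independent on $K$. So there are fixed smooth functions $b_\alpha(\theta)$, supported in $K$, with $f_\alpha=\int fb_\alpha\,d\theta$. Let $P^{\mathsf T}$ be the transpose of $P$ with respect to $dz\,d\theta$; its coefficients on $B_R\times K$ are bounded by $C$. For $w\in C_c^\infty(\R^n)$,
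\[
\Big|\int\psi f_\alpha w\,dz\Big|=\Big|\iint u\,P^{\mathsf T}(\psi wb_\alpha)\,dz\,d\theta\Big|\le CR^{-1}\|u\|_{B_R}\|w\|_{H^1},
\]
as required.
\end{proof}

\section{The asymptotically conic end}\label{sec:geom}

We return to $\Omega$, with the Levi-Civita connection $\nabla$ of $g$ and with $\phi$ and $G$ as in the introduction. Constants may now also depend on $g,x_0,\Phi,\F$ and the bounds in (G). They do not depend on $R$, and they depend on $h$ only where indicated.

\subsection{The rescaled charts}\label{sec:charts}
In the coordinates $(s,y)$ we have $g=e^{2s}(ds^2+g_0+O(x))$, with an error which is smooth in $(x,y)$, and $\partial_s=-x\partial_x$. So the Christoffel symbols $\Gamma^l_{ij}$, with the index $0$ standing for $s$, are smooth in $(x,y)$ up to $x=0$. In particular they are bounded with all their $(s,y)$-derivatives. At $x=0$ they agree with those of the cone $dr^2+r^2g_0$. We have
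\begin{equation}\label{hess}
\nabla^2(r^2)=r^2(4\,ds^2-2\Gamma^0),
\end{equation}
and for the cone this is twice the metric. Hence $|\nabla^2(r^2)-2g|_g=O(x)$, which proves \eqref{convex} for small $x_0$.

\begin{lemma}\label{lem:charts}
There is $\Lambda$ such that the following holds for each $R\ge1$ and all $h$ small in terms of $R$. Every $q\in\Omega$ is the center of a chart $B_{2R}$ in which $(\nabla,\phi-\phi(q),G)$ differs from a model structure by $O(h^{1/2})$ in $C^\infty(\overline{B_{2R}})$, uniformly in $q$. Throughout this chart,
\[
\Lambda^{-1}|\theta|\le|\theta|_G\le\Lambda|\theta|,\qquad |\ep^{-1}-\ep(q)^{-1}|\le1 .
\]
\end{lemma}

\begin{proof}
The function $h^{-1/2}\ep$ of $s$ does not depend on $h$. It equals $\F^{-1/2}e^{-ps}$ for large $s$, and $(\F x)^{-1/2}(x_0-x)$ near $s_0=-\log x_0$. So it is bounded with all derivatives and vanishes at $s_0$. Writing $\ep_q=\ep(q)$, we get $\ep_q\le Ch^{1/2}\min(1,s(q)-s_0)$.

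By \eqref{convex} and \eqref{hess}, the matrix $(-\Gamma^0_{ij})_{i,j\ge1}$ is uniformly positive definite. After an affine change of $y$, uniformly bounded together with its inverse, we may assume that $y(q)=0$ and $\Gamma^0_{ij}(q)=-\delta_{ij}$ for $i,j\ge1$. Define $z$ by
\[
s=s(q)+\ep_q^2z_0,\qquad y=\ep_qz' .
\]
By the bound on $\ep_q$, this maps $\overline{B_{2R}}$ into $\Omega$ for small $h$.

In the new coordinates the Christoffel symbols are $\ep_q^{\nu_i+\nu_j-\nu_l}\Gamma^l_{ij}$, where $\nu_0=2$ and $\nu_i=1$ for $i\ge1$. The exponent is zero when $l=0$ and $i,j\ge1$, and at least one otherwise. Each $z$-derivative gains at least one more factor $\ep_q$. So the connection is within $O(h^{1/2})$ of the model connection.

Since $\partial_{z_0}^j\ep=O(h^{1/2}\ep_q^{2j})$ for $j\ge1$, we have $\ep_q/\ep=1+O(h^{1/2}\ep_q)$ in $C^\infty(\overline{B_{2R}})$. This gives the bound on $\ep^{-1}$. It gives the claim about $\phi$, because $\partial_{z_0}\phi=(\ep_q/\ep)^2$. It also gives the claims about $G$, because the coframe in (G) is $(\ep_q/\ep)^2dz_0$, $(\ep_q/\ep)\,dz'$.
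\end{proof}

Subtracting the constant $\phi(q)$ changes neither $P$ nor $P^*$.

\subsection{The solution of the transport equation}
Let $S\Omega$ be the unit sphere bundle of $g$, with Liouville measure, and let $W=\varrho^Ne^\phi$.

\begin{lemma}\label{lem:transport}
Let $f$ be an $m$-tensor with $Wf\in L^2(\Omega,g)$. Then $If$ converges absolutely for almost every complete geodesic in $\Omega$. If $If=0$, there is a function $u$ on $T\Omega\setminus0$, homogeneous of degree $m-1$, with $Xu=f$ and $x^2Wu\in L^2(S\Omega)$.
\end{lemma}

\begin{proof}
Write $\beta_t$ for the geodesic flow of $\beta\in T\Omega\setminus0$. Let $O_\pm$ be the set of $\beta$ whose geodesic stays in $\Omega$ for $\pm t\ge0$. By \eqref{convex} and the completeness of $g$, the set $O_\pm$ contains $\{\pm dr\ge0\}$, and every orbit in $O_\pm$ reaches $\{\pm dr>0\}$ in finite time. Hence $O_+$ and $O_-$ are open and cover $T\Omega\setminus0$. On $O_\pm$ put
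\[
u_\pm(\beta)=-\int_0^{\pm\infty}f(\beta_t)\,dt .
\]

Let $\beta$ be a unit vector with $dr(\beta)\ge0$. By \eqref{convex}, $r$ increases along its forward geodesic, and $r(\beta_t)^2\ge x_0^{-2}+t^2/2$. The positive function $x^2W$ of $r$ is increasing near both ends of its interval of definition. Thus $(x^2W)(r)\le C_{h,N}(x^2W)(r')$ whenever $r\le r'$, and
\[
(x^2W)(\beta)\int_0^\infty|f(\beta_t)|\,dt\le C_{h,N}\int_0^\infty\frac{|Wf|(\beta_t)}{x_0^{-2}+t^2/2}\,dt .
\]
The same holds backward in time when $dr(\beta)\le0$. Minkowski's inequality and the invariance of Liouville measure give absolute convergence almost everywhere, and
\begin{equation}\label{apriori}
\|x^2Wu_\pm\|_{L^2(S\Omega\cap\{\pm dr\ge0\})}\le C_{h,N}\|Wf\|_{L^2(\Omega,g)} .
\end{equation}

Each point of $O_\pm$ has a neighborhood which the flow carries into $\{\pm dr>0\}$ in a fixed time. So $f\mapsto u_\pm$ is continuous from $W^{-1}L^2$ to $L^2_{\mathrm{loc}}(O_\pm)$. Clearly $u_\pm$ is homogeneous of degree $m-1$ and $Xu_\pm=f$. On $O_+\cap O_-$ the difference $u_--u_+$ is $If$. If it vanishes, $u_+$ and $u_-$ together define the required $u$.
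\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $u$ be given by Lemma~\ref{lem:transport}, and put $\tilde u=e^\phi u$ and $\tilde f=e^\phi f$. Then $P\tilde u=\tilde f$ and $P^*\tilde f=0$.

Given $R\ge1$, take $h$ so small that Corollary~\ref{cor:growth} applies in all the charts of Lemma~\ref{lem:charts}. Let $D(q)$ be the $G$-ball of radius $R/(2\Lambda)$ about $q$. Let $\mathcal E(q)$ be the $L^2$ norm of $\tilde u$ over the vectors $\beta$ based in $D(q)$ with $1\le|\beta|_G\le4$, for the measure induced by $G$. By homogeneity, in any of our charts containing $D(q)$ it is comparable to $\|\tilde u\|_{D(q)}$, with constants depending only on $n,m,\Lambda$.

Work in the chart centered at $q$. For $q'\in B_R$, the set $D(q')$ lies between the Euclidean balls about $q'$ of radii $R/(2\Lambda^2)$ and $R/2$. So $D(q)\subset B_{R/2}$, and $B_R$ is covered by at most $C$ sets $D(q')$ with $q'\in B_R$. For one of these points $q'$, Corollary~\ref{cor:growth} gives
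\[
\mathcal E(q)\le C\|\tilde u\|_{B_{R/2}}\le CR^{-1}\|\tilde u\|_{B_R}\le C_1R^{-1}\mathcal E(q'),
\]
where $C_1\ge1$ depends only on $n,m,\Lambda$. We fix $R=2C_1$, and this fixes $h_0$, independently of $f$ and $N$. Starting from any $q_0\in\Omega$ and iterating, we obtain points $q_j$ with
\[
\mathcal E(q_0)\le2^{-j}\mathcal E(q_j),\qquad \ep(q_j)^{-1}\le\ep(q_0)^{-1}+j .
\]

For fixed $h$, the functions $x^{-1}$ and $\varrho^{-1}$ and the ratios $|\beta|_g/|\beta|_G$ and $|\beta|_G/|\beta|_g$ are bounded by a constant times a power of $\ep^{-1}$. Since $x^2\varrho^N\tilde u\in L^2(S\Omega)$ and $\tilde u$ is homogeneous, there are $C'$ and $N'$, independent of $q$, with
\[
\mathcal E(q)\le C'\big(1+\ep(q)^{-1}\big)^{N'} .
\]
Therefore $\mathcal E(q_0)\le C'2^{-j}(1+\ep(q_0)^{-1}+j)^{N'}$, which tends to $0$ as $j\to\infty$. As $q_0$ was arbitrary, $u=0$, and so $f=Xu=0$. \qed

\section{The gauge condition}\label{sec:gauge}

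The gauge is imposed by an orthogonal projection, for which we need a Poincar\'e inequality. Write $\|\cdot\|_G$ for the norm of $L^2(\Omega,G)$.

\begin{lemma}\label{lem:poincare}
For small $h$, every smooth $(m-1)$-tensor $w$ with compact support in $\Omega$ satisfies $\|w\|_G\le C\|Pw\|_G$.
\end{lemma}

\begin{proof}
In the chart centered at $q$, apply Proposition~\ref{prop:local} with $u=\chi_Rw$, $f=0$ and $k=\chi_RPw+(X\chi_R)w$. With $D(q)$ as in Section~\ref{sec:proof}, and $D'(q)\supset B_R$ the $G$-ball of radius $\Lambda R$ about $q$, this gives
\[
\int_{D(q)}|w|_G^2\,d\mathrm{vol}_G\le C\int_{D'(q)}\big(|Pw|_G^2+R^{-2}|w|_G^2\big)\,d\mathrm{vol}_G .
\]
By Lemma~\ref{lem:charts} with $\Lambda^2R$ in place of $R$, both balls have volume comparable to $R^n$ when $h$ is small. Integrating in $q$ with respect to $d\mathrm{vol}_G$ and using Fubini's theorem, we get $\|w\|_G^2\le C\|Pw\|_G^2+CR^{-2}\|w\|_G^2$. Now take $R$ large.
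\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Project $e^\phi f$ orthogonally in $L^2(\Omega,G)$ onto the closure of the set of $Pw$ with $w$ as in Lemma~\ref{lem:poincare}. The projection is the limit of a sequence $Pw_j$. By the lemma, $w_j$ converges in $L^2(\Omega,G)$ to some $w$, and the projection is $Pw$. Put $v=e^{-\phi}w$. Then $e^\phi\dsym v=Pw$, and orthogonality says that $f-\dsym v$ satisfies \eqref{gauge}.

By \eqref{convex}, a complete geodesic in $\Omega$ leaves every compact set in both directions, so $I\dsym(e^{-\phi}w_j)=0$. For large $N$, the space $e^{-\phi}L^2(\Omega,G)$ embeds continuously in $W^{-1}L^2(\Omega,g)$. The continuity of $f\mapsto u_\pm$ noted after \eqref{apriori} therefore gives $I\dsym v=0$. If also $If=0$, Theorem~\ref{thm:main} applies to $f-\dsym v$ and shows that it vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dHUZ}
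M.~V. de Hoop, G.~Uhlmann and J.~Zhai.
\newblock Inverting the local geodesic ray transform of higher rank tensors.
\newblock arXiv:1810.11088, 2018.

\bibitem{EG}
N.~Eptaminitakis and C.~R. Graham.
\newblock Local X-ray transform on asymptotically hyperbolic manifolds via projective compactification.
\newblock arXiv:2111.13631, 2021.

\bibitem{GLPS}
F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis.
\newblock Regularity of the moments of the solution of a transport equation.
\newblock {\em J. Funct. Anal.}, 76(1):110--125, 1988.

\bibitem{GLT}
C.~Guillarmou, M.~Lassas and L.~Tzou.
\newblock X-ray transform in asymptotically conic spaces.
\newblock {\em Int. Math. Res. Not. IMRN}, (5):3918--3976, 2022.

\bibitem{HJS}
A.~Hassell, Q.~Jia and E.~Sussman.
\newblock Lecture notes on non-elliptic Fredholm theory.
\newblock arXiv:2604.18956, 2026.

\bibitem{JV}
Q.~Jia and A.~Vasy.
\newblock The tensorial X-ray transform on asymptotically conic spaces.
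\newblock arXiv preprint, December 2022.

\bibitem{Mel}
R.~B. Melrose.
\newblock Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces.
\newblock In {\em Spectral and scattering theory (Sanda, 1992)}, pages 85--130. Dekker, New York, 1994.

\bibitem{PSU}
G.~P. Paternain, M.~Salo and G.~Uhlmann.
\newblock {\em Geometric inverse problems, with emphasis on two dimensions}.
\newblock Cambridge University Press, 2023.

\bibitem{SUV}
P.~Stefanov, G.~Uhlmann and A.~Vasy.
\newblock Inverting the local geodesic X-ray transform on tensors.
\newblock {\em J. Anal. Math.}, 136(1):151--208, 2018.

\bibitem{UV}
G.~Uhlmann and A.~Vasy.
\newblock The inverse problem for the local geodesic ray transform.
\newblock {\em Invent. Math.}, 205(1):83--120, 2016.

\bibitem{V}
A.~Vasy.
\newblock A semiclassical approach to geometric X-ray transforms in the presence of convexity.
\newblock arXiv:2012.14307, 2020.

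\bibitem{VZ}
A.~Vasy and E.~Zachos.
\newblock The X-ray transform on asymptotically conic spaces.
\newblock {\em Pure Appl. Anal.}, 6(3):693--730, 2024.

\bibitem{Z}
E.~Zachos.
\newblock {\em The X-ray transform on asymptotically Euclidean spaces}.
\newblock PhD thesis, Stanford University, 2020.

\end{thebibliography}

\end{document}
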